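\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CX}{\C\langle X\rangle}
\newcommand{\CY}{\C\langle Y_1,Y_2\rangle}
\newcommand{\ball}{(M_{s.a.})_1^{\oplus n}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On the genericity of hereditary generators}
\author{Claude}
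\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a separable $\mathrm{II}_1$ factor and let $n\geq 2$. Lee and Nelson proved that a generic $n$-tuple $x$ of self-adjoint contractions in $M$ generates an irreducible subfactor. We prove that for generic $x$, every non-normal polynomial in $x$ generates all of $M$. The same holds in every separable von Neumann algebra without a finite type $\mathrm{I}$ summand. In type $\mathrm{II}_1$ the result extends to rational functions: a generic tuple generates a copy of the free skew field, and each of its noncommutative division subalgebras is dense in measure in the algebra of affiliated operators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\CX$ be the $*$-algebra of polynomials in noncommuting self-adjoint variables $X_1,\ldots,X_n$, and let $x$ be an $n$-tuple of self-adjoint operators in a von Neumann algebra $M$. If $f\in\CX$ is normal, then $W^*(f(x))$ is abelian. We call $x$ a \emph{hereditary generator} of $M$ if every other polynomial generates:
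\[
    W^*(f(x))=M \qquad\text{for all } f\in\CX \text{ with } f^*f\neq ff^*.
\]
Equivalently, evaluation at $x$ sends every noncommutative $*$-subalgebra of $\CX$ to a weakly dense subalgebra of $M$. For instance, each of the pairs $(x_1,x_2)$, $(x_1^2,x_2^2)$, and $(x_1x_2x_1,x_2x_1x_2)$ then generates $M$. We prove that this is the typical behavior.

\begin{thm}\label{thm:main}
Let $M$ be a separable von Neumann algebra with no finite type $\mathrm{I}$ direct summand, for example a separable $\mathrm{II}_1$ factor, and let $n\geq 2$. Then the hereditary generators of $M$ form a dense $G_\delta$ subset of $\ball$ in the strong operator topology.
\end{thm}

\noindent We write $(M_{s.a.})_1$ for the set of self-adjoint contractions in $M$. Separable means having separable predual, and all subalgebras are unital complex subalgebras. When $M$ has a faithful normal tracial state, the topology in the theorem is that of the metric $d(x,y)=\max_i\|x_i-y_i\|_2$. The hypothesis on the type is optimal up to a one-dimensional summand: hereditary generators do not exist once the finite type $\mathrm{I}$ part of $M$ has dimension at least two (see Remark~\ref{rem}).

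For a separable $\mathrm{II}_1$ factor $M$, Gao, Kunnawalkam Elayavalli, Patchell, and Tan showed that $W^*(x)$ is generically a factor \cite[Proposition 3.29]{GKEPT24}, and Lee and Nelson showed that it is generically an irreducible subfactor \cite[Theorem 1]{LN25}. Genericity of irreducible operators in the operator norm is proved in \cite{FSW18,AMSSY25}. More recently, OpenAI proved that if $P\leq M$ is an irreducible subfactor then $W^*(P,u)=M$ for a generic unitary $u$. Together with Willig's reduction \cite{Wil74}, this led to the \emph{generator theorem}: every separable von Neumann algebra is generated by two self-adjoint elements \cite{OAI26}. We use the generator theorem once, in a small corner of $M$, and do not give a new proof of it. The device of storing generators in a small corner appears in an observation of Jekel on infinite tuples \cite[Remark 5]{LN25}.

What is new in Theorem~\ref{thm:main} is that one tuple works for all non-normal $f$. There are two difficulties. A perturbation of $x$ generally moves all of $W^*(f(x))$, so there is no fixed subfactor $P$ to build on. Also, there are uncountably many $f$, so a single perturbation has to serve a whole compact family of them. (That generation need not be achievable uniformly in compact families is shown by the $W^*$-bundles of Hayes \cite{Hay26}.) We handle both by allowing division.

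Let $\F$ be the free skew field of rational functions in $X_1,\ldots,X_n$ (see \cite{Coh06}). For a tracial von Neumann algebra $(M,\tau)$, let $\tM$ be the $*$-algebra of affiliated operators with the topology of convergence in measure. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main} from the following result, in which the subalgebras need not be closed under adjoints.

\begin{thm}\label{thm:rational}
Let $(M,\tau)$ be a separable tracial von Neumann algebra of type $\mathrm{II}_1$ and let $n\geq 2$. Let $G$ be the set of $x\in\ball$ for which $X_i\mapsto x_i$ extends to an embedding $\F\to\tM$ that maps every noncommutative division subalgebra of $\F$ onto a dense subset of $\tM$. Then $G$ is a dense $G_\delta$ set with respect to $d$.
\end{thm}

\noindent As consequences we find in Corollary~\ref{cor} that every noncommutative algebra of polynomials in a generic tuple is dense in measure, and that a generic tuple of unitaries generates a free group each of whose nonabelian subgroups generates $M$. The latter is an analogue of the strongly dense free subgroups of Breuillard, Green, Guralnick, and Tao \cite{BGGT12}.

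The proof of Theorem~\ref{thm:rational} (given in Section~\ref{sec:rational}) rests on a finite-dimensional statement. A \emph{pencil} is a square matrix $A=A_0+\sum_i A_iX_i$ with scalar coefficient matrices $A_i$, and it is \emph{full} if it is invertible over $\F$. By \cite{CR99} and a direct sum, any pair $r=(r_1,r_2)$ in $\F$ can be written as
\begin{equation}\label{eq:realization}
    r_1=u_1A^{-1}v,\qquad r_2=u_2A^{-1}v,
\end{equation}
with $A$ a full pencil, $u_1,u_2$ scalar rows, and $v$ a scalar column. These formulas define $r(z)$ at any tuple $z$ for which $A(z)=A_0\otimes 1+\sum_iA_i\otimes z_i$ is invertible. Put $\Lambda:=\C[s,t]/(s^2,st,t^2)$.

\begin{prop}\label{prop}
Suppose that the rational functions \eqref{eq:realization} do not commute. Then there are $\ell\in\N$ and $n$-tuples $m,\alpha,\beta$ of self-adjoint $\ell\times\ell$ matrices, with $\|m_i\|<1$ and $A(m)$ invertible, such that
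\[
    r_1(m+s\alpha+t\beta)\qquad\text{and}\qquad r_2(m+s\alpha+t\beta)
\]
generate $\Mat_\ell(\Lambda)$ as a complex algebra.
\end{prop}

\noindent The two parameters $s,t$ are supplied by Tsen's theorem (see Section~\ref{sec:prop}), and they are what is needed to carry two self-adjoint generators. We will place $m$ in a small corner of $M$ and deform it with those generators in the roles of $s$ and $t$. Since the conclusion of the proposition is an open condition on the data in \eqref{eq:realization}, one deformation works for all nearby pairs $r$.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

By a \emph{rational expression} we mean a formula built from rectangular matrices with affine linear entries by taking sums, products, and inverses. It is \emph{defined} at a tuple $z$ in a unital algebra if all the inverses occurring in it exist there. We use two known facts, valid in any number of variables.
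\begin{enumerate}[label=(F\arabic*)]
    \item\label{F1} For every rational expression $R$ there is a pencil $A_R$ such that $R$ is defined at $z$ if and only if $A_R(z)$ is invertible.
    \item\label{F2} A pencil is full if and only if it is invertible at some tuple of complex matrices. In that case it is invertible at some tuple of $\ell\times\ell$ matrices for every sufficiently large $\ell$.
\end{enumerate}
The first is the usual linearization \cite{CR99}. One writes each subexpression inductively as $UB^{-1}V$ with $B$ a pencil and $U,V$ scalar. By Schur complements it is invertible exactly when $\left(\begin{smallmatrix}B&V\\U&0\end{smallmatrix}\right)$ is, and $A_R$ is the direct sum of these pencils over the subexpressions that get inverted. For the second, see \cite{DM17} and \cite[Section 2]{BV24}.

The expression $(r_1r_2-r_2r_1)^{-1}$ is defined over $\F$. By \ref{F1} and \ref{F2}, it is defined at some tuple of $\ell\times \ell$ matrices with $\ell$ prime. (Prime sizes are used in the same way in \cite[Section 2]{BV24} to produce simple eigenvalues.) Let $\K$ be the field of rational functions on the vector space $\Mat_\ell(\C)^n$ and let $Z\in\Mat_\ell(\K)^n$ be the tuple of generic matrices. By Amitsur's theorem \cite[Section 3.2]{Row80}, the $Z_i$ lie in a division algebra $U\subset\Mat_\ell(\K)$ whose center $C$ is a subfield of $\K$, and multiplication gives $\K\otimes_CU\cong\Mat_\ell(\K)$. In particular $\dim_CU=\ell^2$, and $\Tr$ restricts to the reduced trace $U\to C$.

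The matrix $A(Z)$ is invertible over $\K$, so it is not a zero divisor and is therefore invertible over $U$. Thus $\rho_1:=r_1(Z)$ and $\rho_2:=r_2(Z)$ lie in $U$, and they do not commute by the choice of $\ell$. In the chain of division algebras
\[
    C\subsetneq C[\rho_1]\subsetneq C\langle\rho_1,\rho_2\rangle\subset U
\]
each dimension over $C$ divides the next. As $\ell$ is prime, $C\langle\rho_1,\rho_2\rangle=U$. Choose monomials $w_1,\ldots,w_{\ell^2}\in\CY$ such that the $w_a(\rho)$ form a basis of $U$ over $C$, and hence of $\Mat_\ell(\K)$ over $\K$.

Let $C_0\subset C$ be the field generated over $\C$ by the traces of all monomials in $\rho$. The matrix with entries $\Tr(w_a(\rho)w_b(\rho))\in C_0$ is invertible, so every monomial in $\rho$ has coordinates in $C_0$ with respect to our basis. Hence $\sum_aC_0w_a(\rho)$ is a finite-dimensional $C_0$-algebra containing $\rho_1$ and $\rho_2$. Having no zero divisors, it is a noncommutative division algebra. Tsen's theorem says that no such algebra exists over a field of transcendence degree at most one over $\C$ (see \cite[Section 6.2]{GS06}). So there are monomials $g_1,g_2$ for which the rational functions
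\[
    \phi_j(z):=\Tr g_j(r(z)),\qquad j=1,2,
\]
are algebraically independent. By the Jacobian criterion, $d\phi_1\wedge d\phi_2\neq 0$.

It follows that for all $m$ in a non-empty Zariski open subset of $\Mat_\ell(\C)^n$, the matrix $A(m)$ is invertible, the $w_a(r(m))$ span $\Mat_\ell(\C)$, and $d\phi_1(m),d\phi_2(m)$ are linearly independent. The self-adjoint tuples with $\|m_i\|<1$ are Zariski dense, so we may fix such an $m$ among them. Since the self-adjoint tuples span $\Mat_\ell(\C)^n$, we may also choose self-adjoint $\alpha,\beta$ so that the matrix
\begin{equation}\label{eq:jacobian}
    \begin{pmatrix} d\phi_1(m)\alpha & d\phi_1(m)\beta\\ d\phi_2(m)\alpha & d\phi_2(m)\beta\end{pmatrix}
\end{equation}
is invertible.

Consider the homomorphism $\pi\colon\CY\to\Mat_\ell(\Lambda)$ given by
\[
    \pi(g):=g(r(m+s\alpha+t\beta))=\pi_0(g)+s\,\delta_1(g)+t\,\delta_2(g).
\]
Here $\pi_0$ is a homomorphism onto $\Mat_\ell(\C)$, and $\delta_1(g),\delta_2(g)$ are the derivatives of $g\circ r$ at $m$ in the directions $\alpha,\beta$. By the Leibniz rule, $(\delta_1,\delta_2)(\ker\pi_0)$ is an $\Mat_\ell(\C)$-subbimodule of $\Mat_\ell(\C)\otimes\C^2$. It therefore equals $\Mat_\ell(\C)\otimes V$ for a subspace $V\subset\C^2$. If $V\neq\C^2$, then $\delta=\lambda_1\delta_1+\lambda_2\delta_2$ vanishes on $\ker\pi_0$ for some $(\lambda_1,\lambda_2)\neq0$, and so descends to a derivation of $\Mat_\ell(\C)$. This derivation is inner, whence $\Tr\delta(g_1)=\Tr\delta(g_2)=0$. That contradicts the invertibility of \eqref{eq:jacobian}. Thus $V=\C^2$ and $\pi$ is onto.\hfill$\blacksquare$

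\section{Proof of Theorem~\ref{thm:rational}}\label{sec:rational}

In this section $(M,\tau)$ is separable and of type $\mathrm{II}_1$. The algebra $\tM$ is a separable, completely metrizable topological $*$-algebra in which $M$ is dense (see \cite{Nel74}). A basic neighborhood of $0$ consists of the $T$ with $\|Tp\|<\epsilon$ for some projection $p$ of trace greater than $1-\epsilon$. We fix a compatible metric, to which $\dist$ refers. Convergence in $\|\cdot\|_2$ implies convergence in measure, and an element of $\tM$ is invertible if and only if its kernel is trivial.

Inversion is continuous on the invertible elements of $\tM$. It is enough to check this at $1$. If $T$ is invertible and $\|(T-1)p\|<\epsilon<\frac12$, then the range projection $q$ of $Tp$ satisfies $\tau(q)=\tau(p)$ and $\|(T^{-1}-1)q\|<2\epsilon$. All of this applies equally to matrices over $\tM$.

Call a self-adjoint tuple $x$ \emph{rationally independent} if $A(x)$ is invertible over $\tM$ for every full pencil $A$. By \ref{F2} this is unaffected by rescaling $x$. Mai, Speicher, and Yin proved that it holds if and only if $X_i\mapsto x_i$ extends to an embedding $\F\to\tM$. They also proved that it holds whenever $x$ has maximal non-microstates free entropy dimension, and in particular whenever $x$ admits a conjugate system \cite[Theorem 1.1 and Section 6]{MSY23}. The first lemma combines this with the semicircular perturbation used in \cite[Section 2]{LN25}.

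\begin{lem}\label{lem:independent}
The set $\cR$ of rationally independent tuples in $\ball$ is a $G_\delta$ set with respect to $d$ and is dense in the operator norm.
\end{lem}
\begin{proof}
For a compact set $K$ of full pencils of a fixed size, put
\[
    \kappa_K(x):=\sup_{A\in K}\ \inf_{j\in\N}\ (\Tr\otimes\tau)\big(e^{-jA(x)^*A(x)}\big).
\]
The infimum is the trace of the kernel projection of $A(x)$. Since $K$ is compact, $\kappa_K$ is an upper semicontinuous function of the law of the tuple of contractions $x$, for convergence of moments. So the sets $\{\kappa_K<\epsilon\}$ are $d$-open. By \ref{F2} the full pencils of each size form an open, hence $\sigma$-compact, set, and so $\cR$ is a countable intersection of sets $\{\kappa_K<\epsilon\}$. By the Baire category theorem for the operator norm, it remains to show that each of these is norm dense. Given $x\in\ball$ and $0<t<1$, we find $y\in\ball$ with
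\begin{equation}\label{eq:kappa}
    \kappa_K((1-t)x+ty)<\epsilon.
\end{equation}

Suppose first that $M$ is a factor, and let $\U$ be a free ultrafilter on $\N$. By Popa's theorem \cite[Theorem 0.1]{Pop14}, $M^{\U}$ contains a free semicircular $n$-tuple $S$ that is free from $x$. We scale it so that $\|S_i\|=1$. Then $(1-t)x+tS$ admits a conjugate system by \cite[Proposition 3.7]{Voi98}, so $\kappa_K$ vanishes at it. Lift $S$ to a sequence in $\ball$. By upper semicontinuity, some term $y$ of this sequence satisfies \eqref{eq:kappa}.

In general, write $(M,\tau)$ as a direct integral of $\mathrm{II}_1$ factors $(M_\omega,\tau_\omega)$. Choose a sequence $y^{(j)}\in\ball$ whose fibers are dense in $((M_\omega)_{s.a.})_1^{\oplus n}$ for almost every $\omega$. By the factor case and upper semicontinuity, for almost every $\omega$ there is a least $j=j(\omega)$ with $\kappa_K((1-t)x_\omega+ty^{(j)}_\omega)<\epsilon/2$, and $j(\omega)$ is measurable. The trace of a kernel projection is the integral of its fiberwise traces, so $y_\omega:=y_\omega^{(j(\omega))}$ defines a tuple satisfying \eqref{eq:kappa}.
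\end{proof}

For a sequence of division subalgebras $D_j\subset\tM$, set
\[
    \liminf_j D_j:=\{T\in\tM\colon \dist(T,D_j)\to0\}.
\]
This is a closed subalgebra of $\tM$. It is also \emph{inverse closed}, meaning that it contains $T^{-1}$ whenever it contains an element $T$ invertible in $\tM$. Indeed, if $D_j\ni T_j\to T$, then eventually $T_j\neq0$, and $D_j\ni T_j^{-1}\to T^{-1}$.

Let $\Theta$ be the set of all data $\theta=(A,u_1,u_2,v)$ as in \eqref{eq:realization} for which the resulting pair $r^\theta$ does not commute. By \ref{F1} and \ref{F2}, the condition on $\theta$ is that $(r_1r_2-r_2r_1)^{-1}$ be defined at some matrix tuple. So $\Theta$ is a disjoint union, over the size of $A$, of open subsets of finite-dimensional spaces. For $\theta\in\Theta$ and $y\in\cR$, let $D(\theta,y)\subset\tM$ be the division algebra generated by $r^\theta_1(y)$ and $r_2^\theta(y)$. The next lemma is the main step.

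\begin{lem}\label{lem:key}
Every $\theta_0\in\Theta$ has a compact neighborhood $K$ with the following property. Each non-empty $d$-open set $O\subset\ball$ contains a sequence $y^{(j)}\in\cR$ such that
\[
    \lim_{j\to\infty}\ \sup_{\theta\in K}\ \dist\big(T,D(\theta,y^{(j)})\big)=0\qquad\text{for all }T\in\tM.
\]
\end{lem}
\begin{proof}
\textbf{Step 1: the neighborhood.} Take $\ell,m,\alpha,\beta$ from Proposition~\ref{prop} for $\theta_0$. For $\theta$ near $\theta_0$ the matrix $A(m)$ remains invertible, and $\pi^\theta(g):=g(r^\theta(m+s\alpha+t\beta))$ defines a homomorphism $\CY\to\Mat_\ell(\Lambda)$. Fix a finite-dimensional subspace that $\pi^{\theta_0}$ maps bijectively onto $\Mat_\ell(\Lambda)$, and let $K$ be a compact neighborhood of $\theta_0$ on which this persists. The preimages of $s1$ and $t1$ in this subspace depend continuously on $\theta\in K$. Composing them with $r^\theta$ gives rational expressions $b^\theta$ and $c^\theta$ that satisfy, for small scalars $s,t$,
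\begin{equation}\label{eq:taylor}
    b^\theta(m+s\alpha+t\beta)=s1+O(|s|^2+|t|^2),\qquad c^\theta(m+s\alpha+t\beta)=t1+O(|s|^2+|t|^2).
\end{equation}

Let $f$ be $b^\theta$ or $c^\theta$. It is a noncommutative polynomial in the entries of $A^{-1}$. The identity
\[
    A(y)^{-1}-A(x)^{-1}=-A(y)^{-1}\Big(\sum_iA_i\otimes(y_i-x_i)\Big)A(x)^{-1}
\]
and telescoping give
\begin{equation}\label{eq:difference}
    f(y)-f(x)=\partial f(y,x)[y-x],\qquad \partial f(y,x)[h]:=\sum_\mu \lambda_\mu(\theta)\, f_\mu(y)\,h_{i(\mu)}\,g_\mu(x).
\end{equation}
Here $\mu$ runs over a fixed finite set, $f_\mu$ and $g_\mu$ are fixed monomials in the entries of $A^{-1}$, and the scalars $\lambda_\mu(\theta)$ are continuous on $K$. The sum also makes sense when $y$ and $x$ are matrices of different sizes and $h$ is rectangular. By \eqref{eq:taylor},
\begin{equation}\label{eq:derivatives}
    \partial b^\theta(m,m)[\alpha]=\partial c^\theta(m,m)[\beta]=1,\qquad \partial b^\theta(m,m)[\beta]=\partial c^\theta(m,m)[\alpha]=0.
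\end{equation}

\medskip\noindent\textbf{Step 2: the sequence.} For any $N\in\N$ we can write $M=\Mat_{N+1}(\Mat_\ell(Q))$ with $Q$ separable of type $\mathrm{II}_1$. Let $e$ be the last diagonal matrix unit of $\Mat_{N+1}(\C)$, so that
\[
    \tau(e)=\tfrac{1}{N+1},\qquad (1-e)M(1-e)=\Mat_{N\ell}(Q),\qquad eMe=\Mat_\ell(Q).
\]
All $2\times2$ block matrices below refer to the decomposition $1=(1-e)+e$. Replacing $z\in\ball$ by $(1-e)z(1-e)\oplus m$ moves it by at most $3(N+1)^{-1/2}$ in the metric $d$. So for a suitable $N$, the set $O$ contains a tuple
\[
    x=x'\oplus m,\qquad x'\in\Mat_{N\ell}(Q)_{s.a.}^{\oplus n},\quad \|x_i'\|<1.
\]
Expand each $x'_i$ in a basis of $\Mat_{N\ell}(\C)$ consisting of self-adjoint matrices, and call the resulting $n(N\ell)^2$ elements of $Q_{s.a.}$ the \emph{coordinates} of $x'$. By Lemma~\ref{lem:independent} for $Q$, a perturbation of $x'$ of small norm lets us assume that its coordinates are rationally independent.

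By the generator theorem \cite{OAI26}, $Q=W^*(a_1,a_2)$ with $a_1,a_2$ self-adjoint. After adding a scalar we may assume $a_1\geq1$. We also write $a_1,a_2$ for $1\otimes a_1,1\otimes a_2\in\Mat_\ell(Q)$. Let $\gamma_i$ be the scalar $N\ell\times\ell$ matrix consisting of $N$ copies of $\beta_i$ in a column, and put
\[
    h_i:=\begin{pmatrix}0&\gamma_i\\ \gamma_i^*&\alpha_i\otimes a_1+\beta_i\otimes a_2\end{pmatrix}\in M_{s.a.}.
\]
For large $j$ we have $x+j^{-1}h\in\ball$, and Lemma~\ref{lem:independent} provides $y^{(j)}\in\cR$ within $j^{-2}$ of it in norm. Then $y^{(j)}\in O$ for large $j$, and
\begin{equation}\label{eq:direction}
    j(y^{(j)}-x)\to h \quad\text{in norm}.
\end{equation}
None of these choices depends on $\theta\in K$.

\medskip\noindent\textbf{Step 3: some invertible matrices.} Fix any $\theta\in K$ and omit it from the notation. Define
\begin{align*}
    B&:=b(x'), & \xi&:=\partial c(x',m)[\gamma]-CB^{-1}\,\partial b(x',m)[\gamma],\\
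    C&:=c(x'), & \eta&:=\partial c(m,x')[\gamma^*]-\partial b(m,x')[\gamma^*]\,B^{-1}C,
\end{align*}
and form the $N\ell\times N\ell$ matrices
\[
    V:=\begin{pmatrix}\xi&B\xi&\cdots&B^{N-1}\xi\end{pmatrix},\qquad W:=\begin{pmatrix}\eta\\ \eta B\\ \vdots\\ \eta B^{N-1}\end{pmatrix}.
\]
We claim that $A(x')$, all $B+\lambda$ with $\lambda\in\C$, and $V$ and $W$ are invertible over $\widetilde Q$. In particular, the definitions above make sense.

Each of the required inverses is a rational expression in the coordinates of $x'$, and these are rationally independent. By \ref{F1} and \ref{F2}, it is enough to check that each is defined when $x'$ is replaced by some tuple of scalar matrices. We use
\[
    (m+s\alpha)\oplus(m+2s\alpha)\oplus\cdots\oplus(m+Ns\alpha)
\]
with $s>0$ small. The pencil $A$ is invertible there, and \eqref{eq:taylor} gives
\[
    B=s\diag(1,2,\ldots,N)\otimes1_\ell+O(s^2),\qquad C=O(s^2).
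\]
So for each fixed $\lambda$, the matrix $B+\lambda$ is invertible when $s$ is small. Moreover $CB^{-1}$ and $B^{-1}C$ are $O(s)$. By \eqref{eq:derivatives}, each of the $N$ blocks of $\xi$ and of $\eta$ therefore tends to $1_\ell$ as $s\to0$. After dividing the block column $B^k\xi$ by $s^k$, the matrix $V$ converges to $(\nu^k)_{1\leq\nu\leq N,\,0\leq k<N}\otimes1_\ell$, which is invertible by the Vandermonde determinant. Thus $V$ is invertible for small $s$, and rescaling the block rows shows the same for $W$. This proves the claim.

\medskip\noindent\textbf{Step 4: the limit algebra.} Suppose the conclusion of the lemma fails for some $T$. Then along an infinite set of indices $j$ there are $\theta_j\in K$, converging to some $\theta\in K$, such that the algebras $D_j:=D(\theta_j,y^{(j)})$ stay a fixed positive distance away from $T$. All limits below are taken in measure along these indices. We obtain a contradiction by showing that $L:=\liminf_jD_j$ is all of $\tM$. The notation of Step 3 refers to the limit $\theta$.

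By Step 3, the pencil of every parameter in $K$ is invertible at $x$. Continuity of inversion gives $r^{\theta_j}(y^{(j)})\to r^\theta(x)$, so $L$ contains the pair $r^\theta(x)=r^\theta(x')\oplus r^\theta(m)$. It therefore contains $b(x)=B\oplus0$, and also
\[
    e=\lim_{\lambda\to0}\lambda(b(x)+\lambda)^{-1}.
\]
Hence $L$ contains the four blocks of each of its elements. It contains $0\oplus\Mat_\ell(\C)$ as well, because $r^\theta(m)$ generates $\Mat_\ell(\C)$.

Put $b_j:=b^{\theta_j}(y^{(j)})$ and $c_j:=c^{\theta_j}(y^{(j)})$, which lie in $D_j$. Since $b^{\theta_j}(m)=c^{\theta_j}(m)=0$ for every $j$, \eqref{eq:difference} and \eqref{eq:direction} give
\begin{align*}
    b_j&=(b^{\theta_j}(x')\oplus0)+j^{-1}\dot b_j, & \dot b_j&\to\dot b:=\partial b(x,x)[h],\\
    c_j&=(c^{\theta_j}(x')\oplus0)+j^{-1}\dot c_j, & \dot c_j&\to\dot c:=\partial c(x,x)[h],
\end{align*}
while $b^{\theta_j}(x')\to B$ and $c^{\theta_j}(x')\to C$. No rate for $\theta_j\to\theta$ is needed here. As $x$ is block diagonal, we have $\dot b_{12}=\partial b(x',m)[\gamma]$ and $\dot b_{21}=\partial b(m,x')[\gamma^*]$, and likewise for $\dot c$. By \eqref{eq:derivatives}, $\dot b_{22}=a_1$ and $\dot c_{22}=a_2$. Setting $S_j:=(1-e)+je$, we obtain
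\[
    b_jS_j\to\begin{pmatrix}B&\dot b_{12}\\0&a_1\end{pmatrix},\qquad c_jS_j\to\begin{pmatrix}C&\dot c_{12}\\0&a_2\end{pmatrix},\qquad j^{-1}S_j\to e.
\]
The first limit is invertible. In particular $b_j\neq0$ for large $j$, so $b_j^{-1}$ exists and lies in $D_j$. By continuity of inversion,
\begin{align*}
    j^{-1}b_j^{-1}&=(j^{-1}S_j)(b_jS_j)^{-1}\to\begin{pmatrix}0&0\\0&a_1^{-1}\end{pmatrix},\\
    c_jb_j^{-1}&=(c_jS_j)(b_jS_j)^{-1}\to\begin{pmatrix}CB^{-1}&\xi a_1^{-1}\\0&a_2a_1^{-1}\end{pmatrix}.
\end{align*}
Multiplying by $S_j$ on the left instead gives
\[
    b_j^{-1}c_j=(S_jb_j)^{-1}(S_jc_j)\to\begin{pmatrix}B&0\\ \dot b_{21}&a_1\end{pmatrix}^{-1}\begin{pmatrix}C&0\\ \dot c_{21}&a_2\end{pmatrix}=\begin{pmatrix}B^{-1}C&0\\a_1^{-1}\eta&a_1^{-1}a_2\end{pmatrix}.
\]
These three limits belong to $L$. Since $L$ is inverse closed, it contains $(1\oplus a_1^{-1})^{-1}=1\oplus a_1$. It follows that $L$ contains $a_1,a_2,\xi,\eta$, each in its own block.

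The $*$-algebra generated by $\Mat_\ell(\C),a_1,a_2$ is $\|\cdot\|_2$-dense in $eMe$, so $e\tM e\subset L$. Any $\zeta\in(1-e)\tM e$ can be written as
\[
    \zeta=V(V^{-1}\zeta)=\sum_{k=0}^{N-1}B^k\xi\zeta_k,
\]
where $\zeta_k\in\Mat_\ell(\widetilde Q)=e\tM e$ are the blocks of the column $V^{-1}\zeta$. Thus $(1-e)\tM e\subset L$. Using $W$ in the same way gives $e\tM(1-e)\subset L$. Products of elements of these two corners span $(1-e)\tM(1-e)$, and so $L=\tM$.
\end{proof}

We can now prove Theorem~\ref{thm:rational}. If $(\theta_j,y^{(j)})\to(\theta,y)$ in $\Theta\times(\cR,d)$, then $r^{\theta_j}(y^{(j)})\to r^\theta(y)$. The inverse closed algebra $\liminf_jD(\theta_j,y^{(j)})$ therefore contains $D(\theta,y)$. In other words, $\dist(T,D(\theta,y))$ is upper semicontinuous on $\Theta\times\cR$ for every $T\in\tM$.

Cover $\Theta$ by countably many of the compact sets $K$ from Lemma~\ref{lem:key}, and let $T$ range over a countable dense subset of $\tM$. For $k\in\N$, the set
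\[
    G_{K,T,k}:=\Big\{y\in\cR\colon \sup_{\theta\in K}\dist(T,D(\theta,y))<\tfrac1k\Big\}
\]
is open in $\cR$ by compactness of $K$, and dense by Lemma~\ref{lem:key}. By Lemma~\ref{lem:independent} and the Baire category theorem, the intersection of these sets is a dense $G_\delta$ subset of the complete metric space $\ball$. It consists of the $y\in\cR$ for which every $D(\theta,y)$ is dense. Since each noncommutative division subalgebra of $\F$ contains some pair $r^\theta$, this intersection is $G$.\hfill$\blacksquare$

\medskip
Here are the consequences announced in the introduction. Only the first is needed for Theorem~\ref{thm:main}.

\begin{cor}\label{cor}
Let $M$ and $G$ be as in Theorem~\ref{thm:rational}, and for $x\in G$ let $\F(x)\subset\tM$ be the image of $\F$.
\begin{enumerate}[label=(\roman*)]
    \item No non-normal element of $\F(x)$ is affiliated with a proper von Neumann subalgebra of $M$. In particular, $x$ is a hereditary generator.
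    \item Every noncommutative subalgebra of $\F(x)\cap M$, and in particular of $\C\langle x\rangle$, is dense in $\tM$.
    \item The tuples of unitaries $u\in\U(M)^n$ such that $W^*(w(u),w'(u))=M$ for all noncommuting elements $w,w'$ of the free group $\mathbb{F}_n$ form a dense $G_\delta$ set with respect to $d$.
\end{enumerate}
\end{cor}
\begin{proof}
\textbf{(i):} The division algebra $\F(x)$ is generated by self-adjoint elements, so it is closed under adjoints. If one of its non-normal elements is affiliated with $P\leq M$, then $\widetilde P\cap\F(x)$ is a noncommutative division algebra and hence is dense in $\tM$. As $\widetilde P$ is closed, $P=M$.

\medskip\noindent\textbf{(ii):} It suffices to show that the closure $\overline{\mathcal B}\subset\tM$ of any subalgebra $\mathcal B\subset M$ is inverse closed, for then $\overline{\mathcal B}\cap\F(x)$ is a division algebra. Write $\mu_T$ for the Brown measure of $T\in M$, and recall that $\mu_{g(T)}=g_*\mu_T$ for polynomials $g$ \cite{Bro86}. Haagerup and Schultz proved that $|T^k|^{1/k}$ converges strongly to an operator whose distribution is the image of $\mu_T$ under $z\mapsto|z|$ (apply \cite[Theorem 8.1]{HS09} in a $\mathrm{II}_1$ factor containing $(M,\tau)$).

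Let $T\in\mathcal B$, suppose $\lambda$ is not an atom of $\mu_T$, and let $\epsilon>0$. Some closed ray starting at $\lambda$ is $\mu_T$-null. Deleting a thin open neighborhood of it from a large closed disc gives a compact set $E\not\ni\lambda$ with connected complement and $\mu_T(E)>1-\epsilon$. Runge's theorem yields a polynomial $g$ with $g(\lambda)=1$ and $|g|\leq\frac12$ on $E$. By the facts just recalled, for large $k$ there is a projection $p$ with $\tau(p)>1-\epsilon$ and $\|g(T)^kp\|\leq(3/4)^k$. Now $g^k$ has the form $1-(z-\lambda)q$ with $q$ a polynomial, and $\epsilon$ was arbitrary. So there are polynomials $q_j$ with $q_j(T)(T-\lambda)\to1$ in measure. Hence $T-\lambda$ has trivial kernel, and $(T-\lambda)^{-1}=\lim_jq_j(T)\in\overline{\mathcal B}$.

If now $T\in\overline{\mathcal B}$ is invertible, choose $T_j\in\mathcal B$ tending to $T$ and scalars $\lambda_j\to0$ with $\mu_{T_j}(\{\lambda_j\})=0$. Then $T^{-1}=\lim_j(T_j-\lambda_j)^{-1}\in\overline{\mathcal B}$.

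\medskip\noindent\textbf{(iii):} For $a\in M$, the $\|\cdot\|_2$-distance from $a$ to $W^*(w(u),w'(u))$ is an infimum of continuous functions of $u$, so the set in question is $G_\delta$. The Cayley transforms
\[
    u_k=(Rx_k+i)(Rx_k-i)^{-1},\qquad x\in G,\ R>0,
\]
are dense in $\U(M)^n$. By the argument for (i), it is enough to see that each such tuple freely generates a free group. Choose free generators of a free subgroup of $\mathrm{SU}(2)$ of rank $n$. No non-trivial element of $\mathrm{SU}(2)$ has eigenvalue $1$, so they have the form $(Rz_k+i)(Rz_k-i)^{-1}$ with $z_k$ self-adjoint. For the same reason, when $w\neq1$ the rational expression $(w(u)-1)^{-1}$ in $x$ is defined at $z$. By \ref{F1} and \ref{F2} it is defined at $x$, and so $w(u)\neq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $M$ be as in Theorem~\ref{thm:main} and fix a faithful normal state $\varphi$. The norm $\|a\|_\varphi:=\varphi(a^*a)^{1/2}$ makes $(M_{s.a.})_1$ a complete separable metric space and induces the strong operator topology on it. The following lemma reduces the problem to type $\mathrm{II}_1$. It is in the spirit of the density theorems of Haagerup and Winsl{\o}w \cite{HW00}.

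\begin{lem}\label{lem:finite}
For every $n\in\N$, the tuples contained in some type $\mathrm{II}_1$ von Neumann subalgebra of $M$ are strongly dense in $\ball$.
\end{lem}
\begin{proof}
The type $\mathrm{II}_1$ summand of $M$ requires no approximation, so assume $M$ is properly infinite. Write $M=M_0\mathbin{\bar\otimes}B(\ell^2)$, with $M_0$ finite if $M$ is semifinite, and with $M_0\cong M$ otherwise. Fix $x\in\ball$ and $\epsilon>0$. Choose a non-zero finite rank projection $p_0\in B(\ell^2)$ so that $p:=1\otimes p_0$ and $x_i':=px_ip$ satisfy $\|1-p\|_\varphi<\epsilon$ and $\|x_i-x'_i\|_\varphi<\epsilon$. Every $y\in\ball$ then satisfies
\begin{equation}\label{eq:compress}
    \|y_i-x_i\|_\varphi\leq\|y_ip-x_i'\|_\varphi+2\epsilon.
\end{equation}
Given a separable infinite-dimensional Hilbert space $H$ and a rank one projection $q\in B(H)$, we can identify $M$ with $pMp\mathbin{\bar\otimes}B(H)$ in such a way that each $a\in pMp$ corresponds to $a\otimes q$.

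If $M$ is semifinite, then $pMp$ is finite. Put $y_i:=x_i'\otimes1$, so that $y_ip=x_i'$. For any $\mathrm{II}_1$ factor $R\subset B(H)$, this tuple lies in the type $\mathrm{II}_1$ algebra $pMp\mathbin{\bar\otimes}R$, and we are done by \eqref{eq:compress}.

Otherwise take $H=L^2(\R)$, and let $q$ be the projection onto the span of $1_{[0,\delta]}$. Let $\sigma$ be the modular group of a faithful normal state on $pMp$, and let $y_i\in pMp\mathbin{\bar\otimes}L^\infty(\R)$ be the function $t\mapsto\sigma_{-t}(x_i')$. In $pMp$ we have
\[
    (y_ip-x_i')^*(y_ip-x_i')=\frac1\delta\int_0^\delta\big(\sigma_{-t}(x_i')-x_i'\big)^2\,dt,
\]
so $\|y_ip-x_i'\|_\varphi<\epsilon$ for small $\delta$. The $y_i$ lie in the crossed product $pMp\rtimes_\sigma\R\subset M$. This algebra is semifinite (see \cite[Chapter XII]{Tak03}), and it is properly infinite because it contains a unital copy of $pMp$. Applying the semifinite case to $y$ inside it finishes the proof.
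\end{proof}

Let $\chi(t):=\max(-1,\min(t,1))$. For $a\in(M_{s.a.})_1$, $f\in\CX$, and $x\in\ball$, define
\[
    \psi_a(f,x):=\inf_w\big\|a-\chi\big(w(f(x),f(x)^*)\big)\big\|_\varphi,
\]
where $w$ runs over the self-adjoint $*$-polynomials in one variable. By the Kaplansky density theorem, this is the $\|\cdot\|_\varphi$-distance from $a$ to the self-adjoint contractions of $W^*(f(x))$. Multiplication and continuous functional calculus of self-adjoint operators are strongly continuous on bounded sets, so $\psi_a$ is jointly upper semicontinuous when $f$ has bounded degree. Hence for every compact set $K$ of non-normal polynomials of bounded degree and every $k\in\N$, the set
\[
    H_{K,a,k}:=\Big\{x\in\ball\colon \sup_{f\in K}\psi_a(f,x)<\tfrac1k\Big\}
\]
is open.

It is also dense. Let $O\subset\ball$ be non-empty and open. Lemma~\ref{lem:finite}, applied to $(n+1)$-tuples, gives a type $\mathrm{II}_1$ subalgebra $P\leq M$ that contains a tuple from $O$ and a self-adjoint contraction $a'$ with $\|a-a'\|_\varphi<\frac1k$. On bounded subsets of $P$, the strong topology agrees with the $2$-norm topology of any faithful normal tracial state on $P$. So by Theorem~\ref{thm:rational} and Corollary~\ref{cor}(i), $O$ contains a hereditary generator $y$ of $P$. Then $\psi_a(f,y)\leq\|a-a'\|_\varphi$ for all $f\in K$, and thus $y\in H_{K,a,k}$.

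The non-normal polynomials of degree at most a given number form an open subset of a finite-dimensional space, so countably many sets $K$ cover all non-normal polynomials. Let $a$ range over a countable dense subset of $(M_{s.a.})_1$ and $k$ over $\N$. The intersection of the corresponding sets $H_{K,a,k}$ is precisely the set of hereditary generators in $\ball$, and it is a dense $G_\delta$ set by the Baire category theorem.\hfill$\blacksquare$

\begin{rem}\label{rem}
Theorem~\ref{thm:main} covers essentially all the algebras for which its conclusion is possible. Suppose the finite type $\mathrm{I}$ part of $M$ has dimension at least two. Then there are $k\in\N$ and a central projection $z$ such that $\dim zM\geq2$ and $zM$ is a direct sum of algebras of types $\mathrm{I}_j$ with $j\leq k$. Let $g\neq0$ be the standard polynomial of degree $2k$ evaluated at $X_1X_2,X_1^2X_2,\ldots,X_1^{2k}X_2$. It vanishes on $zM$ by the Amitsur--Levitzki theorem. Choose $i$ so that the lexicographically leading monomial of the homogeneous polynomial $g^*g$ does not begin with $X_i$, and put $f:=X_ig^*g$. The leading monomials of $f^*f$ and $ff^*$ begin with different letters, so $f$ is not normal. But $zW^*(f(x))=\C z$ for every $x$, and hence $M$ has no hereditary generator. In the one remaining case, $M=\C\oplus M_0$ where $M_0$ has no finite type $\mathrm{I}$ summand, the theorem still holds. Indeed, $M_0$ has no characters, so any von Neumann subalgebra of $M$ that projects onto $M_0$ equals $M$.

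The strong topology cannot be replaced by the operator norm when $M$ is not finite. Let $v\in M$ be a non-unitary isometry and let $x$ be any tuple for which $w:=x_1+ix_2$ satisfies $\|w-v^*\|<1$. Then $wv$ is invertible while $w$ is not, so the kernel projection $p$ of $w$ is non-zero and not central. It annihilates $w^*w^2$ on both sides, and so $W^*(w^*w^2)\neq M$, although $(X_1-iX_2)(X_1+iX_2)^2$ is not normal. We do not know whether hereditary generators are norm dense in a $\mathrm{II}_1$ factor, or whether density in measure can be improved to weak density in Corollary~\ref{cor}(ii) for subalgebras that are not closed under adjoints.
\end{rem}

\end{document}
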